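\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\renewcommand{\d}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\vartriangleleft}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Higher-order Sobolev embeddings do not self-improve]{Higher-order Sobolev embeddings on arbitrary domains do not self-improve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
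Let $2\le m<n$. We determine which $m$-th order Sobolev embeddings between rearrangement-invariant spaces follow, on every bounded domain in $\R^n$, from a given countable family of such embeddings. They are exactly those which follow from inclusions between the spaces. Thus, in contrast with the first-order theory, there is no extrapolation, no interpolation and no passage from weak to strong type. For instance, the sharp embedding of $V^mL^1$ may hold while functions with bounded $m$-th derivatives fail to lie in $L^q$ for any $q>\frac n{n-m}$. We also show that the exponents $p$ for which the classical Sobolev embedding of $W^{m,p}$ holds can form any $F_\sigma$ subset of $[1,\frac nm)$, even on domains of almost optimal isoperimetric behavior.
\end{abstract}

\maketitle

\section{Introduction}

A first-order Sobolev inequality on a domain is never an isolated fact. Maz'ya \cite{Ma60,Ma} discovered that such inequalities are equivalent to isoperimetric or isocapacitary conditions, and his truncation method shows that they improve themselves. If $W^{1,p}(\Omega)$ embeds into the weak space $L^{\frac{np}{n-p},\infty}(\Omega)$ for one $p\in[1,n)$, then the strong embedding holds for this $p$ and for every larger $p<n$. Nothing needs to be assumed about the bounded domain $\Omega$. See \cite{BCLS,Ha} for this circle of ideas and \cite{MMP} for its extension to rearrangement-invariant (r.i.) spaces.

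Truncation destroys higher derivatives, and the sharp higher-order theory took a different route. Kerman and Pick \cite{KP1,KP2} settled the case of Lipschitz domains by interpolation. Cianchi, Pick and Slav\'ikov\'a \cite{CPS} derived embeddings of every order from the isoperimetric function $I_\Omega$. Kub\'i\v cek \cite{Ku} then characterized the resulting optimal spaces by supremum operators, for a class of profiles containing those of the Maz'ya classes $\mathcal J_\alpha=\{\Omega: I_\Omega(t)\gtrsim t^\alpha\}$, $\frac1{n'}\le\alpha<1$. Cianchi and Maz'ya \cite{CM} dispensed with all assumptions on $\Omega$ by adding boundary terms to the inequalities.

In the isoperimetric approach the hypothesis is always of the first order. It amounts to an embedding of $V^1L^1(\Omega)$, and this single embedding generates all the others. One is led to ask whether the $m$-th order theory has a structure of its own. Does the embedding of $V^mL^1(\Omega)$ play the role of an isoperimetric inequality of order $m$? Do embeddings of order $m$ at least interpolate, or pass from weak to strong type? Maz'ya and Netrusov \cite{MN} showed that some consequences of truncation fail for $m\geq2$: bounded functions need not be dense and need not form an algebra. We are not aware of earlier work on the implications between the embeddings themselves. In this paper we find all of them.

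Throughout, $2\le m<n$. As in \cite{Ku}, $V^mX(\Omega)$ consists of the $m$ times weakly differentiable functions $u$ with $|\nabla^mu|\in X(\Omega)$. We call a pair $(X,Y)$ of r.i.\ spaces \emph{admissible} if the operator
\[
Hf(t)=\int_t^1 f(s)s^{\frac mn-1}\d s
\]
is bounded from $X$ to $Y$. By \cite{KP1,CPS}, this means that $V^mX\to Y$ holds on a cube, and no other pair can occur on any domain. Our principal result is the following.

\begin{thm}\label{thm:main}
Let $\{(X_i,Y_i)\}$ be a finite or countable family of admissible pairs, and let $X,Y$ be r.i.\ spaces. The following statements are equivalent.
\begin{enumerate}
\item[(i)] Every bounded domain $\Omega\subset\R^n$ such that $V^mX_i(\Omega)\to Y_i(\Omega)$ for all $i$ satisfies $V^mX(\Omega)\to Y(\Omega)$.
\item[(ii)] $\bigcap\{Y_i: X\subset X_i\}\subset Y$.
\end{enumerate}
Moreover, given countably many pairs $(X,Y)$ violating {\rm(ii)}, there is one bounded domain on which all the embeddings $V^mX_i\to Y_i$ hold and all the embeddings $V^mX\to Y$ fail.
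\end{thm}

An empty intersection is understood as the set of all a.e.\ finite measurable functions. The implication from (ii) to (i) is obvious, so the theorem says that obvious implications are the only ones. Write $p^*=\frac{np}{n-mp}$ for $1\le p<\frac nm$. Each of the following situations occurs on some bounded domain.
\begin{itemize}
\item The sharp embedding $V^mL^1\to L^{\frac n{n-m},1}$ holds, but $V^mL^\infty\not\subset L^q$ for every $q>\frac n{n-m}$. For $m=1$, by contrast, the embedding $V^1L^1\to L^{n',\infty}$ forces every embedding, of every order, that is valid on a cube \cite{Ma,CPS}.
\item The embedding $V^mL^p\to L^{p^*}$ holds for two given exponents $p_0<p_1$, but $V^mL^p\not\subset L^q$ whenever $p<p_1$ and $q>p_0^*$.
\end{itemize}

The second main result concerns the usual spaces $W^{m,p}$. It shows that these phenomena do not require a poor isoperimetric function.

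\begin{thm}\label{thm:exponents}
Let $S\subset S'$ be $F_\sigma$ subsets of $[1,\frac nm)$. There is a bounded domain $\Omega\subset\R^n$, belonging to $\mathcal J_\alpha$ for every $\alpha>\frac1{n'}$, such that for $p\in[1,\frac nm)$
\[
W^{m,p}(\Omega)\to L^{p^*}(\Omega)\iff p\in S,\qquad
W^{m,p}(\Omega)\to L^{p^*,\infty}(\Omega)\iff p\in S'.
\]
\end{thm}

The value $\alpha=\frac1{n'}$ cannot be included, since it implies all these embeddings \cite{CPS}. The condition on $S$ and $S'$ is necessary up to countably many points (Remark~\ref{rem:Fsigma}). When $S=\emptyset$ and $S'=[1,\frac nm)$, we obtain a domain on which the isocapacitary inequality
\[
|E|^{p/p^*}\le C_p\inf\{\|u\|^p_{W^{m,p}(\Omega)}: u\ge1\text{ a.e.\ on }E\},\qquad E\subset\Omega,
\]
holds for every $p\in[1,\frac nm)$, while the Sobolev inequality holds for none.

The proofs view a domain as a mechanism. A function with small $m$-th derivatives is nearly a polynomial on each solid piece of the domain. We join the pieces by \emph{hinges}, across which the polynomial can change by a multiple of $(x_1-t)^{m-1}$ and in no other way. The difficulty is that one hinge has to serve all r.i.\ norms at once. The permitted change must be almost free even in $L^\infty$, the forbidden ones must be costly even in $L^1$, and the critical Sobolev inequality must survive at all scales inside the hinge. We achieve this by a self-similar construction. Hinges are then assembled into levers, which tie a prescribed distribution of $u$ to a prescribed distribution of $\nabla^mu$.

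The idea of imposing algebraic constraints by linkages goes back to Kempe \cite{Ke}. Camar-Eddine and Seppecher \cite{CS} used it to show that limits of elastic energies, unlike limits of diffusion energies, are essentially arbitrary. Interpenetrating periodic phases are familiar from homogenization \cite{MK}. We use no results from these works.

The paper is organized as follows. Section~\ref{sec:pre} collects background material and introduces a relation that records the Euclidean Sobolev estimate for all admissible pairs simultaneously. Section~\ref{sec:hinge} constructs linkages and hinges. In Section~\ref{sec:real} we build domains whose embeddings are governed by a prescribed inequality for sequences. Section~\ref{sec:app} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:exponents}.

\section{Preliminaries}\label{sec:pre}

Unless stated otherwise, the letter $C$ and the constants implicit in $\lesssim$ and $\approx$ depend only on $m$ and $n$. Boxes are bounded, open and parallel to the axes. We put $Q=(-1,1)^n$. A cube $\nu=x_\nu+r_\nu Q$ has center $x_\nu$ and radius $r_\nu$, and $\lambda\nu=x_\nu+\lambda r_\nu Q$. Functions are extended by zero outside their domains.

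\subsection{Rearrangement-invariant spaces}
We work with r.i.\ Banach function spaces on $(0,1)$ in the sense of \cite{BS}; in particular, they have the Fatou property. If $f$ vanishes outside a set of finite measure, we put $\|f\|_X=\|f^*\chi_{(0,1)}\|_X$. Since dilations are bounded on $X$, normalizing the measure of a domain would only replace this norm by an equivalent one.

We write $f\prec g$ if $\int_0^tf^*\le\int_0^tg^*$ for all $t>0$. This implies $\|f\|_X\le\|g\|_X$ for every r.i.\ space $X$. If $f^*(t)\le g^*(t/A)$ for some $A\geq1$ and all $t$, then $f\prec Ag$. If $T$ is a linear operator of norm at most $A$ on both $L^1$ and $L^\infty$, then $Tf\prec Af$. The symbol $\bigoplus f_j$ denotes a sum of disjointly supported equimeasurable copies of the functions $f_j$. Since $f\prec g$ is equivalent to $\int(|f|-\lambda)_+\le\int(|g|-\lambda)_+$ for all $\lambda\ge0$, the relations $f_j\prec g_j$ imply $\bigoplus f_j\prec\bigoplus g_j$.

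The embedding $V^mX(\Omega)\to Y(\Omega)$ means the inclusion. By the closed graph theorem it is equivalent to
\begin{equation}\label{eq:closed}
\|u\|_Y\le A\big(\|\nabla^mu\|_X+\|u\|_{L^1(B)}\big),\qquad u\in V^mX(\Omega),
\end{equation}
for some $A$, where $B$ is any fixed cube with $\overline B\subset\Omega$.

\subsection{A domination relation}
Put $\kappa=\frac n{n-m}$ and $\|f\|_{p,1}=\int_0^\infty t^{\frac1p-1}f^*(t)\d t$. For $p\geq1$ this is a norm.

\begin{defn}
Let $f$ and $h\geq0$ be measurable on $\R^n$. We write $f\dom h$, with constant $A$, if
\[
\big\|\big(|f|-A\|h_1\|_{\frac nm,1}\big)_+\big\|_{\kappa,1}\le A\|h_0\|_1
\]
whenever $h\le h_0+h_1$ with nonnegative $h_0\in L^1$ and $h_1\in L^{\frac nm,1}$. Our convention on constants applies to $A$ as well.
\end{defn}

The relation is invariant, with the same constant, under translations and under the scaling $(f,h)\mapsto(r^mf(\cdot/r),h(\cdot/r))$.

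\begin{lemma}\label{lem:dom}
\begin{enumerate}
\item[(a)] Let $f_i\dom h\chi_{E_i}$ with a common constant. If the sets $E_i$ have bounded overlap, and so do the sets $\{f_i\ne0\}$, then $\sum|f_i|\dom h$.
\item[(b)] If a positive linear operator $T$ is bounded from $L^1$ to $L^{\kappa,1}$ and from $L^{\frac nm,1}$ to $L^\infty$, then $Th\dom h$. In particular, $r_\nu^{m-n}\chi_\nu\int_\nu h\dom h\chi_\nu$ for every cube $\nu$, and $k_\eps*h\dom h$ uniformly in $\eps>0$, where
\[
k_\eps(x)=\eps^{m-1}(\eps+|x|)^{1-n}.
\]
\item[(c)] Let $T$ be a positive linear operator bounded on $L^1$ and on $L^\infty$. Then $f\dom Th$ implies $f\dom h$, and $f\dom h$ implies $T|f|\dom h$.
\item[(d)] If $f\dom h$, then $\int_\nu|f|\lesssim r_\nu^m\|h\|_1$ for every cube $\nu$. If, moreover, $f$ and $h$ vanish outside a set $E$ of finite measure and $(X,Y)$ is admissible, then $\|f\|_Y\le A\|h\|_X$, where $A$ depends also on $X$, $Y$ and $|E|$.
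\end{enumerate}
In {\rm(a)--(c)} the constants depend also on the overlaps and on the norms of $T$.
\end{lemma}

\begin{proof}
For (a), use the splittings $h\chi_{E_i}\le h_0\chi_{E_i}+h_1$ and the triangle inequality in $L^{\kappa,1}$. The first assertion of (b) is immediate. By the Hardy--Littlewood inequality,
\begin{equation}\label{eq:riesz}
\int|x-y|^{m-n}h(y)\d y\lesssim\|h\|_{\frac nm,1},
\end{equation}
which gives the $L^\infty$ bound in both examples, because $k_\eps(x)\le|x|^{m-n}$. Further, $\|\chi_\nu\|_{\kappa,1}\approx r_\nu^{n-m}$, and $\|k_\eps\|_{\kappa,1}=\|k_1\|_{\kappa,1}$ is finite since $m\ge2$. Part (c) holds because $T$ is bounded on $L^{\kappa,1}$ and on $L^{\frac nm,1}$. The first assertion of (d) follows on taking $h_1=0$.

The rest is the argument of Kerman and Pick \cite{KP1}. By scaling we may assume that $|E|\le1$. Given $t\in(0,1)$, take $h_1=\min\{h,h^*(t)\}$ and $h_0=h-h_1$. We get
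\[
\int_0^ts^{-\frac mn}f^*(s)\d s\lesssim\int_0^th^*(s)\d s+t^{1-\frac mn}Hh^*(t)=\frac1\kappa\int_0^ts^{-\frac mn}Hh^*(s)\d s.
\]
Let $Y_X\subset Y$ be the optimal target space of $X$ under $H$. The supremum operator $T\phi(t)=t^{-\frac mn}\sup_{t\le s<1}s^{\frac mn}\phi^*(s)$ is bounded on the associate space $Y_X'$; see \cite{KP1} or \cite[Theorem 3.14]{Ku}. Since $t^{\frac mn}T\phi(t)$ is nonincreasing, Hardy's lemma gives
\[
\int_0^1f^*\phi^*\le\int_0^1f^*\,T\phi\lesssim\int_0^1Hh^*\,T\phi\le A\|h\|_X\|\phi\|_{Y_X'}.
\]
Hence $\|f\|_{Y_X}\lesssim A\|h\|_X$.
\end{proof}

\subsection{Polynomial approximation}
Let $\PP$ be the space of polynomials on $\R^n$ of degree at most $m-1$. We write $\|P\|_E=\sup_E|P|$, and $\dist_E$ for the corresponding distance. The equivalence of all norms on $\PP$ will be used without comment. A \emph{body} is a connected union of finitely many boxes. For a body $B$ and $u\in L^1(B)$, let $P_Bu\in\PP$ be determined by $\int_B(u-P_Bu)P=0$ for all $P\in\PP$.

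\begin{lemma}\label{lem:body}
If $B$ is a body and $u\in V^mL^1(B)$, then $u\in L^1(B)$ and
\[
(u-P_Bu)\chi_B\dom|\nabla^mu|\chi_B.
\]
The constant depends on $B$, but does not change when $B$ is translated or dilated.
\end{lemma}

\begin{proof}
Let $B$ be a box. We use the estimate
\[
K\big(t,v;L^{\kappa,1}(B),L^\infty(B)\big)\le C_B\,K\Big(t,\sum_{l\le m}|\nabla^lv|;L^1(B),L^{\frac nm,1}(B)\Big)
\]
for $v\in W^{m,1}(B)$ and $t>0$ \cite[Section 4]{KP1}. It results from the embeddings $W^{m,1}\to L^{\kappa,1}$ and $W^mL^{\frac nm,1}\to L^\infty$, the formula of DeVore and Scherer \cite{DS}, and reiteration. Choosing $t=\|h_0\|_1/\|h_1\|_{\frac nm,1}$, we see that $v\dom\sum_{l\le m}|\nabla^lv|$. By Sobolev's integral representation \cite[Section 1.1.10]{Ma}, there is $P\in\PP$ such that $v=u-P$ satisfies
\[
|\nabla^lv(x)|\le C_B\int_B|x-y|^{1-n}|\nabla^mu(y)|\d y,\qquad l<m.
\]
Lemma~\ref{lem:dom}(c) gives $(u-P)\chi_B\dom|\nabla^mu|\chi_B$.

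For a general body, Lemma~\ref{lem:dom}(d) shows that the polynomials belonging to two overlapping boxes differ by at most $C_B\int_B|\nabla^mu|$, and so does $P_Bu$ from each of them. Now apply parts (a) and (b) of that lemma.
\end{proof}

In particular, for a fixed pair of bodies $B'\subset B$ dilated by a factor $r$, we have
\begin{equation}\label{eq:compare}
\|P_Bu-P_{B'}u\|_B\le C_{B,B'}\,r^{m-n}\int_B|\nabla^mu|.
\end{equation}

Next we consider a box divided into cubes $z$ of radius $\eps$, called \emph{cells}. Two cells are \emph{neighbors} if they share a face. Given an integrable $h\ge0$, we put
\begin{equation}\label{eq:ez}
e_z=\eps^{m-n}\int_{5z}h.
\end{equation}

\begin{lemma}\label{lem:lattice}
{\rm(i)} Let a cube $R$ be divided into cells, and let $P_z\in\PP$ satisfy $\|P_z-P_{z'}\|_z\lesssim e_z$ for all neighbors. Then there is $P\in\PP$ such that
\[
\sum_z\|P_z-P\|_z\,\chi_z\dom h\chi_{R'},\qquad R'=\bigcup_z7z.
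\]

{\rm(ii)} Let a half of $Q$ be divided into cells, and let numbers $\xi_z$, $\eta_z$ satisfy $|\xi_z-\xi_{z'}|\le\eta_z$ for all neighbors. Then there is $s\in\R$ such that, for all $z$,
\[
|\xi_z-s|\lesssim\sum_{z'}\Big(1+\frac{|x_z-x_{z'}|}\eps\Big)^{1-n}\eta_{z'}.
\]
\end{lemma}

\begin{proof}
Take a smooth partition of unity $\{\phi_z\}$ on the box, subordinate to the cubes $2z$, with $|\nabla^l\phi_z|\lesssim\eps^{-l}$ for $l\le m$.

(i) On each cell $z$, the function $U=\sum\phi_zP_z$ satisfies
\[
|U-P_z|+\eps^m|\nabla^mU|\lesssim\eps^{m-n}\int_{7z}h.
\]
Lemmas~\ref{lem:body} and~\ref{lem:dom}(c) give $(U-P)\chi_R\dom h\chi_{R'}$ for $P=P_RU$. Since
\[
\|P_z-P\|_z\lesssim\eps^{-n}\int_z|U-P|+\eps^{m-n}\int_{7z}h,
\]
the claim follows from Lemma~\ref{lem:dom}(a)--(c).

(ii) Let $U=\sum\phi_z\xi_z$ and let $s$ be its mean. On $z$, both $|U-\xi_z|$ and $\eps|\nabla U|$ are at most $C\sum\eta_{z'}$, the sum being over the cells touching $z$. It remains to use the estimate $|U(x)-s|\lesssim\int|x-y|^{1-n}|\nabla U(y)|\d y$, valid on convex sets.
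\end{proof}

\section{Linkages and hinges}\label{sec:hinge}

\subsection{Linkages}
For $t\in\R$ put $\pi_t(x)=(x_1-t)^{m-1}$.

\begin{defn}
A \emph{linkage} is a finite connected directed graph in which each edge $e$ carries a real number $t_e$, its \emph{knot}. Let $(P_v)$ be a family in $\PP$ indexed by the vertices. The \emph{defect} of an edge $e$ from $v$ to $v'$ is
\[
d_e=\dist_Q(P_{v'}-P_v,\R\pi_{t_e}).
\]
The family is a \emph{motion} if all defects vanish. In that case $P_{v'}-P_v=\alpha_e\pi_{t_e}$, and the numbers $\alpha_e$ are its \emph{angles}.
\end{defn}

Motions form the kernel of a linear map between finite-dimensional spaces. Hence, for a fixed linkage $L$, every family $(P_v)$ admits a motion $(\widetilde P_v)$ with
\begin{equation}\label{eq:stable}
\max_v\|P_v-\widetilde P_v\|_Q\le C_L\sum_ed_e.
\end{equation}
If all knots are multiplied by $\sigma>0$, the motions are transformed by $P_v\mapsto\sigma^{m-1}P_v(\cdot/\sigma)$, and their angles do not change. The constant in \eqref{eq:stable} is uniform for $\sigma\in[1,2]$.

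\begin{lemma}\label{lem:linkage}
Let $p=1$ or $p=\pi_0$. There are a linkage $L_p$ with knots in $[-\frac18,\frac18]\setminus\{0\}$, vertices $v_0,v_1,v_2$, and a motion $(\Psi_v)$ such that
\[
\Psi_{v_0}=0,\qquad\Psi_{v_1}=p,\qquad\Psi_{v_2}=2p,
\]
and every motion of $L_p$ has the form $(P+s\Psi_v)$ with $P\in\PP$ and $s\in\R$.
\end{lemma}

\begin{proof}
We recall a property of divided differences. For distinct $\tau_0,\dots,\tau_k$, the solutions of $\sum_ic_i\tau_i^l=0$, $0\le l<k$, are the multiples of $c_i=\prod_{i'\ne i}(\tau_i-\tau_{i'})^{-1}$. For $k=m$, this describes all linear relations between $\pi_{\tau_0},\dots,\pi_{\tau_m}$.

Suppose that two edges $e,e'$ of a linkage have exactly one common vertex and have knots $t\ne t'$. Join their other endpoints by a new path of $m-1$ edges, whose knots $s_1,\dots,s_{m-1}$ are nonzero, distinct, and different from $t$ and $t'$. This creates one new cycle, of length $m+1$. By the property above, a motion of the old linkage extends to the new one if and only if
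\[
\alpha_{e'}=\pm\alpha_e\prod_{l=1}^{m-1}\frac{t-s_l}{t'-s_l},
\]
and the extension is unique. The sign depends only on the orientations. As $s_1$ varies, the ratio takes all real values with finitely many exceptions.

In fact, every ratio $\lambda\neq0$ can be imposed. Attach to the common vertex a pendant edge $e''$ with a new nonzero knot. Then impose $\alpha_{e''}=\lambda'\alpha_e$ and $\alpha_{e'}=(\lambda/\lambda')\alpha_{e''}$, where $\lambda'$ avoids a finite set.

Now fix distinct nonzero $\tau_1,\dots,\tau_m$. Then $p=\sum\beta_i\pi_{\tau_i}$ with all $\beta_i\ne0$. For $p=\pi_0$ this follows from the property above with the additional node $0$, and for $p=1$ from the same property with $k=m-1$. Take a directed path of $2m$ edges with knots $\tau_1,\dots,\tau_m,\tau_1,\dots,\tau_m$. Let $v_0,v_1,v_2$ be its initial, middle and final vertices. For each two consecutive edges, impose the ratio of the corresponding coefficients $\beta_i$. The resulting linkage has the required motions. Since $p$ is homogeneous, we may finally multiply all knots by a small number.
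\end{proof}

\subsection{Frames}
Put $Q^\pm=\{x\in Q:\pm x_1>\frac12\}$, and $\nu^\pm=x_\nu+r_\nu Q^\pm$ for a cube $\nu$. Suppose that each edge $e$ of a linkage is given a nonempty finite family $\NN_e$ of cubes centered on the hyperplane $\{x_1=t_e\}$. Assume that the closures of all these cubes are pairwise disjoint and lie in $Q$.

A \emph{frame} is a family of pairwise disjoint bodies $B_v$ with the following property. If $e$ goes from $v$ to $v'$ and $\nu\in\NN_e$, then $\nu^-\subset B_v$, $\nu^+\subset B_{v'}$, and no body meets the rest of $\nu$. We shall also require some bodies to contain prescribed boxes, called \emph{terminals}. These will be either $Q^-$ and $Q^+$, or small disjoint cubes centered on the faces of $Q$. Each body is to lie in the union of $Q$ and its own terminals.

Such frames exist. The part of $Q$ outside the closed cubes and terminals is connected. For each vertex, choose a point in this set. Join it, by polygonal arcs in this set, to the terminals of the vertex and to the midpoints of the outer faces of its slabs $\nu^\pm$. Since $n\ge3$, the arcs belonging to different vertices can be chosen disjoint. Then cover the arcs by finitely many sufficiently small cubes.

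\subsection{Hinges}
The next proposition is the core of the paper. Its constants do not depend on $j$.

\begin{prop}\label{prop:hinge}
For every integer $j\geq0$ there are a body $D_j$, with $Q^-\cup Q^+\subset D_j\subset Q$, and a function $\psi_j\in C^\infty(D_j)$ with the following properties.
\begin{enumerate}
\item[(i)] $\psi_j=0$ on $Q^-$, $\psi_j=\pi_0$ on $Q^+$, and $|\nabla^m\psi_j|\lesssim2^{-j}$.
\item[(ii)] Let $u\in V^mL^1(D_j)$, $h=|\nabla^mu|$ and $J=P_{Q^+}u-P_{Q^-}u$. Then
\[
\dist_Q(J,\R\pi_0)\lesssim\|h\|_1,
\]
and there is $\rho\dom h$ such that $|u-P_{Q^-}u|\le C\|J\|_Q+\rho$ on $D_j$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: many small angles in series.}
Let $a$ be the largest absolute value of an angle of the motion $(\Psi_v)$ of $L_{\pi_0}$. For a small $r>0$, to be fixed below, put $K=\lceil2a/r\rceil$. Take vertices $0,1,\dots,K$. For $1\le i<K$, attach a copy of $L_{\pi_0}$ with knots multiplied by $1+i/K$, identifying its vertices $v_0,v_1,v_2$ with $i-1,i,i+1$. Call the resulting linkage $\Gamma$. Its knots lie in $[-\frac14,\frac14]$.

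In a motion of $\Gamma$, the differences $P_i-P_{i-1}$ are all equal to the same multiple of $\pi_0$. Thus the motions are the families $(P+s\Phi_v)$, where $\Phi_i=\frac iK\pi_0$ for $0\le i\le K$. The angles of $(\Phi_v)$ satisfy
\begin{equation}\label{eq:angles}
|\alpha_e|\le a/K\le r/2.
\end{equation}
Apply \eqref{eq:stable} to each copy of $L_{\pi_0}$ and sum. For every family $(P_v)$ we obtain
\begin{equation}\label{eq:series}
\dist_Q(P_K-P_0,\R\pi_0)\le C_0\sum_ed_e,
\end{equation}
with $C_0$ independent of $r$.

\emph{Step 2: many small cubes in parallel.}
The copies of a knot $\tau\ne0$ of $L_{\pi_0}$ are spaced $|\tau|/K$ apart. Hence an interval of length $6r$ contains the knots of at most $M$ edges of $\Gamma$, with $M$ independent of $r$. We can therefore choose $c(e)\in\{1,\dots,M\}$ so that $c(e)\ne c(e')$ whenever $e\ne e'$ and $|t_e-t_{e'}|\le3r$.

For a constant $\beta>0$, define $\delta$ by $\delta^{n-1}=\beta r^{n-2}$. As $r\to0$, we have $\delta\to0$ and $\delta/r\to\infty$. Let $\NN_e$ consist of the cubes of radius $r$ centered at the points
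\[
\big(t_e,\;y+(3rc(e),0,\dots,0)\big),\qquad y\in\delta\Z^{n-1}\cap[-\tfrac14,\tfrac14]^{n-1},
\]
and put $\NN=\bigcup_e\NN_e$. For small $r$, the closures of these cubes are pairwise disjoint and lie in $\frac12Q$.

On $\PP$, the seminorm
\[
J\mapsto\int_{[-\frac14,\frac14]^{n-1}}\sum_{l\le m-2}|\nabla^lJ(t,y)|\d y
\]
vanishes exactly on $\R\pi_t$. It is thus equivalent to $\dist_Q(J,\R\pi_t)$, uniformly for $|t|\le\frac14$. Its Riemann sums converge uniformly on bounded subsets of $\PP$. Moreover, for $l\le m-2$ and $\nu\in\NN_e$ we have $\nabla^l\pi_{t_e}(x_\nu)=0$, whence $|\nabla^lJ(x_\nu)|\lesssim r^{2-m}\dist_\nu(J,\R\pi_{t_e})$. Consequently, for small $r$,
\begin{equation}\label{eq:parallel}
\dist_Q(J,\R\pi_{t_e})\le C_1\beta\sum_{\nu\in\NN_e}r^{n-m}\dist_\nu(J,\R\pi_{t_e}),\qquad J\in\PP,
\end{equation}
where $C_1$ is independent of $r$ and $\beta$.

We choose $\beta=1/(2C_0C_1)$, then fix $r$, and then fix a frame $(B_v)$ for $\Gamma$ with $Q^-\subset B_0$ and $Q^+\subset B_K$. All these objects depend only on $m$ and $n$, so constants may depend on them from now on.

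\emph{Step 3: the recursion.}
Let $D_0=Q$, and let $\psi_0$ be $\pi_0$ multiplied by a smooth cutoff function of $x_1$. Put
\[
D_{j+1}=\bigcup_vB_v\cup\bigcup_{\nu\in\NN}(x_\nu+rD_j).
\]
Let $\psi_{j+1}=\Phi_v$ on $B_v$. If $e$ starts at $v$ and $\nu\in\NN_e$, let
\[
\psi_{j+1}(x)=\Phi_v(x)+\alpha_er^{m-1}\psi_j\Big(\frac{x-x_\nu}r\Big),\qquad x\in x_\nu+rD_j.
\]
The two definitions agree on $\nu^\pm$. By \eqref{eq:angles}, $\|\nabla^m\psi_{j+1}\|_\infty\le\frac12\|\nabla^m\psi_j\|_\infty$. This proves (i).

\emph{Step 4: estimates for one generation.}
Let $j\ge1$ and $u\in V^mL^1(D_j)$. For a cube $\nu$ whose center has first coordinate $t$, write
\[
J_\nu=P_{\nu^+}u-P_{\nu^-}u,\qquad\Delta_\nu=r_\nu^{n-m}\dist_\nu(J_\nu,\R\pi_t).
\]
Let $P_v=P_{B_v}u$, and let $E$ be the integral of $h$ over $\bigcup B_v$. For $\nu\in\NN\cup\{Q\}$, \eqref{eq:compare} shows that $P_{\nu^\pm}u$ differs by at most $CE$ from the polynomial of the body containing $\nu^\pm$. Hence \eqref{eq:parallel} gives $d_e\le CE+C_1\beta\sum_{\nu\in\NN_e}\Delta_\nu$, and \eqref{eq:series} yields
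\begin{equation}\label{eq:one1}
\Delta_Q\le CE+\frac12\sum_{\nu\in\NN}\Delta_\nu.
\end{equation}

Put $E'=E+\sum_{\nu\in\NN}\Delta_\nu$. By \eqref{eq:stable} for $\Gamma$, the family $(P_v)$ is within $CE'$ of a motion $(P+s\Phi_v)$. Looking at the vertices $0$ and $K$, we find that $\|P-P_{Q^-}u\|_Q\lesssim E'$ and $|s|\le\|J_Q\|_Q+CE'$. Therefore, for all vertices $v$ and all $\nu\in\NN$,
\begin{gather}
\|P_v-P_{Q^-}u\|_Q+\|P_{\nu^-}u-P_{Q^-}u\|_Q\lesssim\|J_Q\|_Q+E',\label{eq:one2}\\
\|J_\nu\|_\nu\le\tfrac12\|J_Q\|_Q+CE'.\label{eq:one3}
\end{gather}
In the last inequality we used \eqref{eq:angles}.

\emph{Step 5: summation over generations.}
The cube $Q$ has generation $0$. If $\nu$ has generation less than $j$, its \emph{children} and its \emph{bodies} are the images of the cubes of $\NN$ and of the bodies $B_v$ under $y\mapsto x_\nu+r_\nu y$. A cube of generation $j$ has no children and is its own only body. The bodies of all generations cover $D_j$, with overlap at most two.

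Let $E_\nu$ be the integral of $h$ over the bodies of $\nu$, and define recursively
\[
\EE_\nu=E_\nu+\frac12\sum_{\nu'\text{ child of }\nu}\EE_{\nu'}.
\]
Then
\begin{equation}\label{eq:carleson}
\EE_\nu\le2\int_\nu h,\qquad\sum_\nu\EE_\nu\le2\sum_\nu E_\nu\le4\|h\|_1.
\end{equation}
In generation $j$ we have $r_\nu^{n-m}\|J_\nu\|_\nu\lesssim E_\nu$ by \eqref{eq:compare}. Inequality \eqref{eq:one1} is scale invariant, so induction towards generation $0$ gives $\Delta_\nu\le C\EE_\nu$ with one constant $C$ for all $\nu$. For $\nu=Q$, this is the first assertion of (ii). It also shows that \eqref{eq:one2} and \eqref{eq:one3} hold in every cube $\nu$ having children, with $r_\nu^{m-n}\EE_\nu$ in place of $E'$.

Let $x$ belong to a body $B$ of $\nu_i$, and let $Q=\nu_0\supset\dots\supset\nu_i$ be the chain of ancestors. Put
\[
Th=\sum_\nu r_\nu^{m-n}\EE_\nu\chi_\nu.
\]
Summing \eqref{eq:one3} along the chain gives $\sum_{l\le i}\|J_{\nu_l}\|_{\nu_l}\lesssim\|J_Q\|_Q+Th(x)$. Summing \eqref{eq:one2}, and using \eqref{eq:compare} at the last step if $i=j$, we then get
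\[
|u(x)-P_{Q^-}u(x)|\le|u(x)-P_Bu(x)|+C\|J_Q\|_Q+C\,Th(x).
\]
By Lemmas~\ref{lem:body} and~\ref{lem:dom}(a), $\sum_B|u-P_Bu|\chi_B\dom h$. Finally, $T$ is a positive linear operator in $h$. By \eqref{eq:carleson} and the geometric decay of the radii,
\[
\|Th\|_{\kappa,1}\lesssim\sum_\nu\EE_\nu\lesssim\|h\|_1,\qquad Th(x)\lesssim\int|x-y|^{m-n}h(y)\d y.
\]
Thus $Th\dom h$ by \eqref{eq:riesz} and Lemma~\ref{lem:dom}(b), and (ii) follows.
\end{proof}

\section{Domains with prescribed embeddings}\label{sec:real}

\subsection{One degree of freedom}
Let $Q^\downarrow$ and $Q^\uparrow$ be the halves of $Q$ in which $x_n<0$ and $x_n>0$, respectively. We construct a domain which behaves like a cube except for a single function $\Psi$. The distributions of $\Psi$ and $\nabla^m\Psi$ can be prescribed independently. It is essential that the constants below do not depend on $f$ and $g$.

\begin{prop}\label{prop:block}
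Let $f$ and $g\neq0$ be nonnegative simple functions on $(0,1)$. There are a body $G$, with $Q^\downarrow\subset G\subset Q$, and a function $F\geq0$ on $Q^\uparrow$, with $F\prec Cf$, such that the following holds.
\begin{enumerate}
\item[(i)] There is $\Psi\in C^\infty(G)$, vanishing on $Q^\downarrow$, with $f\prec C\Psi$ and $|\nabla^m\Psi|\prec Cg$.
\item[(ii)] For $u\in V^mL^1(G)$ and $h=|\nabla^mu|$, there are $P\in\PP$, $c\ge0$ and $\rho\dom h$ such that
\[
|u-P|\le cF+\rho\quad\text{on }G,\qquad cg\prec Ch.
\]
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the amplitude.}
Choose $k_0\geq1$ so that $f^*$ and $g^*$ are constant on $(0,2^{-nk_0}]$. For $1\le k\le k_0$, put $a_k=f^*(2^{-nk})$ and $b_k=g^*(2^{-nk})$. Choose dyadic cubes $U_k$, $R_k$ of radius $r_k\approx2^{-k}$ such that all the cubes $4U_k$, $4R_k$ are disjoint and lie in $Q^\uparrow$. We discard $U_k$ if $a_k=0$, and $R_k$ if $b_k=0$. Note that $b_{k_0}>0$. Put
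\[
F=\sum_ka_k\chi_{3U_k},\qquad\bar g=\sum_kb_k\chi_{R_k}.
\]
Comparing distribution functions, we see that
\begin{equation}\label{eq:steps}
F\prec Cf,\qquad f\prec C\sum_ka_k\chi_{U_k},\qquad\bar g\prec Cg,\qquad g\prec C\bar g.
\end{equation}

For a sufficiently small dyadic $\delta$, there is a function $w\colon Q^\uparrow\to\{2^i:i\in\Z\}$ with the following properties. It is constant on the dyadic cubes of radius $\delta$, and its values on touching cubes differ by a factor of at most $2$. It is constant on each $U_k$, with value in $(\frac12a_k,a_k]$, and on each $R_k$, with value $w_k\in(\frac12b_kr_k^m,b_kr_k^m]$. Finally,
\begin{equation}\label{eq:w}
w\le F+\sum_kb_kr_k^m\chi_{3R_k}+b_{k_0}r_{k_0}^n.
\end{equation}
To obtain $w$, halve its value in successive layers of $\delta$-cubes around each $U_k$ and $R_k$, until a fixed small background value is reached.

Put $W=\max w/\min w$. Divide $Q$ into cells of a dyadic radius $\eps$ so small that $\eps\le\delta$, $\eps\le r_k/100$ for all $k$, and
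\begin{equation}\label{eq:eps}
W\delta^{1-n}\eps^{m-1}\le r_{k_0}^{n+m}.
\end{equation}
We speak of \emph{upper} and \emph{lower} cells, and write $w_z$ for the value of $w$ on an upper cell $z$.

\emph{Step 2: the domain.}
In the reference cube $Q$, fix one cube for each edge of the linkage $L_1$ of Lemma~\ref{lem:linkage}. On each face of $Q$, center three small disjoint cubes, called the \emph{ground}, \emph{signal} and \emph{spring ports}. Place them so that ports of the same name on opposite faces are translates of each other in the normal direction.

A \emph{type} is an assignment of some of the ports to the labels $v_0,v_1,v_2,v_3$. Here $v_3$ labels an additional body, which is not attached to the linkage and is present only if it has ports. For each of the finitely many types, fix a frame having the assigned ports as terminals.

Transfer the ports to the cells by $y\mapsto x_z+\eps y$, and assign them as follows.
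\begin{enumerate}
\item[(1)] The ground port between any two neighbors is assigned to $v_0$ in both.
\item[(2)] The signal port between upper neighbors $z,z'$ is assigned to $v_1$ in both if $w_{z'}=w_z$. If $w_{z'}=2w_z$, it is assigned to $v_2$ in $z$ and to $v_1$ in $z'$.
\item[(3)] The spring port between two neighbors in the same $R_k$ is assigned, in each of these cells $z$, to $\tau(z)$. Here $\tau(z)=v_1$ in the first quarter of $R_k$ in the direction $x_1$, $\tau(z)=v_0$ in the last quarter, and $\tau(z)=v_3$ in between.
\end{enumerate}
In every upper cell, place the frame of the resulting type, and insert a rescaled copy of $D_j$ into the cube of each edge. The index $j$ is chosen in Step 3. A lower cell has a single body, labelled $v_0$, which is the union of the cell and its assigned ports. Let $G$ be the union of $Q^\downarrow$, all the bodies and all the copies of $D_j$. Then $G$ is a body. Bodies of different cells overlap only in their common ports.

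\emph{Step 3: the function $\Psi$.}
Put $\Psi=0$ on $Q^\downarrow$. In an upper cell $z$, put $\Psi(x)=w_z\Psi_v((x-x_z)/\eps)$ on the body of each vertex $v$ of $L_1$. Extend it across the copies of $D_j$ by means of $\psi_j$, as in Step 3 of the previous proof. Thus $\Psi$ equals $0$, $w_z$ and $2w_z$ on the bodies labelled $v_0$, $v_1$ and $v_2$.

On the bodies labelled $v_3$ in $R_k$, put $\Psi=w_k\zeta_k(x_1)$. Here $\zeta_k$ is smooth, equals $1$ on the first third and $0$ on the last third of $R_k$, and $|\zeta_k^{(m)}|\lesssim r_k^{-m}$. By (1)--(3), the definitions agree on all ports, and
\[
|\nabla^m\Psi|\lesssim\bar g+2^{-j}\eps^{-m}(\max w)\chi_Q.
\]
Choose $j$ so that $2^{-j}\eps^{-m}\max w\le\|g\|_1$. Since $\|g\|_1\chi_Q\prec Cg$, we get $|\nabla^m\Psi|\prec Cg$. The body labelled $v_1$ occupies a fixed proportion of each upper cell, so \eqref{eq:steps} gives $f\prec C\Psi$. This proves (i).

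\emph{Step 4: estimates in one cell.}
Let $u\in V^mL^1(G)$. Denote by $P_{z,v}$ its polynomial on the body labelled $v$ in the cell $z$. Let $z$ be an upper cell, and consider the family $(P_{z,v})$ in the coordinates of the reference cube. By Proposition~\ref{prop:hinge}(ii) and \eqref{eq:compare}, its defects are at most $C\eps^{m-n}\int_{2z}h$. By \eqref{eq:stable} and Lemma~\ref{lem:linkage}, there is $s_z\in\R$ such that, for all vertices $v$ of $L_1$,
\begin{equation}\label{eq:cell1}
\Big\|P_{z,v}-P_{z,v_0}-s_z\Psi_v\Big(\frac{\cdot-x_z}\eps\Big)\Big\|_z\lesssim\eps^{m-n}\int_{2z}h.
\end{equation}
Now use Lemma~\ref{lem:body} on the bodies and Proposition~\ref{prop:hinge}(ii) on the hinges. On $G\cap z$, outside the body labelled $v_3$, we obtain
\begin{equation}\label{eq:cell2}
|u-P_{z,v_0}|\le C|s_z|+\rho_z,\qquad\rho_z\dom h\chi_{2z},
\end{equation}
with $\rho_z$ vanishing outside $z$. For lower cells, \eqref{eq:cell2} holds with $s_z=0$. Finally, if bodies of neighbors $z,z'$ share a port, then \eqref{eq:compare} shows that their polynomials differ on $z$ by at most $Ce_z$, with $e_z$ as in \eqref{eq:ez}.

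\emph{Step 5: all upper cells move together.}
The signal port between upper neighbors $z,z'$ joins bodies labelled $v_i$ and $v_{i'}$, where $iw_z=i'w_{z'}$. Using this port, the ground port and \eqref{eq:cell1}, we get $|is_z-i's_{z'}|\lesssim e_z$, that is,
\[
\Big|\frac{s_z}{w_z}-\frac{s_{z'}}{w_{z'}}\Big|\lesssim\frac{e_z}{w_z}.
\]
By Lemma~\ref{lem:lattice}(ii), there is $s\in\R$ such that
\[
|s_z-sw_z|\lesssim\sum_{z'}\frac{w_z}{w_{z'}}\,k_\eps(x_z-x_{z'})\int_{5z'}h.
\]
The quotient $w_z/w_{z'}$ is at most $2$ if $|x_z-x_{z'}|\le\delta$, and at most $W$ in any case. Hence the function $\sigma=\sum_z|s_z-sw_z|\chi_z$, the sum being over the upper cells, satisfies
\[
\sigma\lesssim k_\eps*h+W\delta^{1-n}\eps^{m-1}\|h\|_1\chi_Q.
\]
Since $\int_{2Q}k_\eps\lesssim\eps^{m-1}$, Lemma~\ref{lem:dom}(b) and \eqref{eq:eps} give
\begin{equation}\label{eq:sigma}
\sigma\dom h,\qquad\int_Q\sigma\lesssim r_{k_0}^{n+m}\|h\|_1.
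\end{equation}

\emph{Step 6: the cost of the motion.}
Fix $R_k$ and put $\mu_k=r_k^{m-n}\int_{2R_k}h$. For $z\subset R_k$, let $\Pi_z=P_{z,\tau(z)}-P_{z,v_0}$. Owing to the spring and ground ports, Lemma~\ref{lem:lattice}(i) applies. It gives $\Pi\in\PP$ with
\[
\sum_{z\subset R_k}\|\Pi_z-\Pi\|_z\chi_z\dom h\chi_{2R_k}.
\]
By Lemma~\ref{lem:dom}(d), the mean of the left-hand side over $R_k$ is at most $C\mu_k$. In the last quarter of $R_k$ we have $\Pi_z=0$. As $\Pi$ is a polynomial, it follows that $\|\Pi\|_{R_k}\lesssim\mu_k$. Therefore
\begin{equation}\label{eq:spring}
\sum_{z\subset R_k}\|\Pi_z\|_z\chi_z\dom h\chi_{2R_k}.
\end{equation}

In the first quarter, \eqref{eq:cell1} gives $|s_z|\le\|\Pi_z\|_z+Ce_z$. Averaging over this quarter and using \eqref{eq:sigma} and \eqref{eq:spring}, we get $|s|w_k\lesssim\mu_k+r_k^m\|h\|_1$. In other words,
\begin{equation}\label{eq:cost}
|s|b_k\lesssim r_k^{-n}\int_{2R_k}h+\|h\|_1.
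\end{equation}
The cubes $2R_k$ are disjoint, so $|s|\bar g\prec Ch$, and hence $|s|g\prec Ch$. Moreover, by \eqref{eq:w}, \eqref{eq:cost} and Lemma~\ref{lem:dom},
\begin{equation}\label{eq:rest}
|s|(w-F)_+\lesssim\sum_k\mu_k\chi_{3R_k}+\|h\|_1\chi_Q\dom h.
\end{equation}

\emph{Step 7: conclusion.}
Owing to the ground ports, Lemma~\ref{lem:lattice}(i) applies to the polynomials $P_{z,v_0}$ in all of $Q$. It gives $P\in\PP$ with $\sum_z\|P_{z,v_0}-P\|_z\chi_z\dom h$. On the bodies labelled $v_3$, we estimate $u-P_{z,v_0}$ by Lemma~\ref{lem:body} and \eqref{eq:spring}. Elsewhere we use \eqref{eq:cell2}, together with
\[
|s_z|\le|s|F+|s|(w-F)_++\sigma\quad\text{on an upper cell }z.
\]
By \eqref{eq:sigma}, \eqref{eq:rest} and Lemma~\ref{lem:dom}(a), we obtain $|u-P|\le C|s|F+\rho$ with $\rho\dom h$. This is (ii), with $c=C|s|$.
\end{proof}

\subsection{Countably many degrees of freedom}
Let $f_j$ and $g_j\neq0$, $j\geq1$, be nonnegative simple functions on $(0,1)$. Let $G_j$ be the corresponding bodies from Proposition~\ref{prop:block}, and let $0<\ell_j\le2^{-j}$. Put $Q_0=(-4,4)^{n-1}\times(-8,0)$. Choose disjoint cubes $Q_j=y_j+\ell_jQ$, centered on the top face of $Q_0$, whose lower halves $Q_j^\downarrow$ lie in $Q_0$. Then
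\begin{equation}\label{eq:Omega}
\Omega=Q_0\cup\bigcup_{j\ge1}(y_j+\ell_jG_j)
\end{equation}
is a bounded domain. We write $\tilde f_j(t)=\ell_j^mf_j(t/\ell_j^n)$ and $\tilde g_j(t)=g_j(t/\ell_j^n)$.

\begin{thm}\label{thm:real}
Let $\Omega$ be as in \eqref{eq:Omega} and let $X,Y$ be r.i.\ spaces. If $V^mX(\Omega)\to Y(\Omega)$, then there is $A$ such that
\begin{equation}\label{eq:sequence}
\Big\|\bigoplus_jc_j\tilde f_j\Big\|_Y\le A\Big\|\bigoplus_jc_j\tilde g_j\Big\|_X\qquad\text{for all }c_j\ge0.
\end{equation}
Conversely, if $(X,Y)$ is admissible and \eqref{eq:sequence} holds, then $V^mX(\Omega)\to Y(\Omega)$.
\end{thm}

\begin{proof}
Let $\Psi_j$ be the functions from Proposition~\ref{prop:block}(i). A finite sum
\[
u(x)=\sum_jc_j\ell_j^m\Psi_j\Big(\frac{x-y_j}{\ell_j}\Big)
\]
is smooth on $\Omega$ and vanishes on $Q_0$. It satisfies $\bigoplus c_j\tilde f_j\prec Cu$ and $|\nabla^mu|\prec C\bigoplus c_j\tilde g_j$. Thus \eqref{eq:closed} implies \eqref{eq:sequence} for finite sequences, and the Fatou property extends it to all sequences.

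Conversely, let $u\in V^mX(\Omega)$, $h=|\nabla^mu|$ and $P_0=P_{Q_0}u$. Then $(u-P_0)\chi_{Q_0}\dom h$. After rescaling, Proposition~\ref{prop:block}(ii) gives, on $\Omega\cap Q_j$,
\[
|u-P_j|\le c_jF_j+\rho_j,\qquad\rho_j\dom h\chi_{Q_j},\qquad c_j\tilde g_j\prec Ch\chi_{Q_j}.
\]
Here $F_j\prec C\tilde f_j$, and $F_j$ vanishes on $Q_j^\downarrow$. Consequently,
\[
\|P_j-P_0\|_{Q_j}\lesssim\frac1{|Q_j|}\int_{Q_j^\downarrow}\big(\rho_j+|u-P_0|\big).
\]
By Lemma~\ref{lem:dom}(a) and (c), we conclude that $|u-P_0|\le\sum_jc_jF_j+\rho$ on $\Omega$, where $\rho\dom h$ and $\rho$ vanishes outside $\Omega$. Also, $\bigoplus c_j\tilde g_j\prec Ch$. Now \eqref{eq:sequence} and Lemma~\ref{lem:dom}(d) bound $\|u-P_0\|_Y$ by a multiple of $\|h\|_X$.
\end{proof}

\begin{lemma}\label{lem:iso}
If the numbers $\ell_j$ are small enough, then the domain \eqref{eq:Omega} belongs to $\mathcal J_\alpha$ for every $\alpha>\frac1{n'}$. In that case $V^mL^p(\Omega)=W^{m,p}(\Omega)$ for $1\le p<\infty$.
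\end{lemma}

\begin{proof}
Write $v_E$ for the mean of $v$ over $E$. As $G_j$ is a body, there is $A_j\ge1$ such that $\|v-v_{Q^\downarrow}\|_{L^{n'}(G_j)}\le A_j\|\nabla v\|_{L^1(G_j)}$. Let $\ell_j\le(2A_j)^{-j}$. Fix $1\le q<n'$ and put $\gamma=n(\frac1q-\frac1{n'})>0$. By scaling and H\"older's inequality,
\[
\|v-v_{Q_j^\downarrow}\|_{L^q(\Omega\cap Q_j)}\lesssim A_j\ell_j^\gamma\|\nabla v\|_{L^1(\Omega\cap Q_j)},
\]
and $\sup_jA_j\ell_j^\gamma<\infty$. Further,
\[
\Big\|\sum_j(v_{Q_j^\downarrow}-v_{Q_0})\chi_{Q_j}\Big\|_q\lesssim\|v-v_{Q_0}\|_{L^q(Q_0)}\lesssim\|\nabla v\|_{L^1(Q_0)}.
\]
Hence $\|v-v_{Q_0}\|_{L^q(\Omega)}\le C_q\|\nabla v\|_{L^1(\Omega)}$. This is equivalent to $I_\Omega(t)\gtrsim t^{1/q}$ \cite{Ma}. The case $q=1$ implies $V^1L^p(\Omega)\to L^p(\Omega)$ for $1\le p<\infty$ \cite{Ma,CPS}, and the last assertion follows by iteration.
\end{proof}

\section{Applications to Sobolev embeddings}\label{sec:app}

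It remains to choose the functions $f_j$ and $g_j$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (ii) holds, then $V^mX(\Omega)\subset V^mX_i(\Omega)\subset Y_i(\Omega)$ whenever $X\subset X_i$, and (i) follows. It now suffices to prove the last assertion of the theorem.

List the given pairs violating (ii) in a sequence in which each occurs infinitely often. Let $(X,Y)$ be the $j$-th term and put $a=2^{-nj}$. We claim that there are nonnegative simple functions $\tilde f_j$ and $\tilde g_j\neq0$, vanishing outside $(0,a)$, such that
\begin{equation}\label{eq:choice}
\|\tilde f_j\|_{Y_i}\le2^{-j}\|\tilde g_j\|_{X_i}\quad\text{for }i\le j,\qquad\|\tilde f_j\|_Y\ge j\|\tilde g_j\|_X.
\end{equation}

Let $\mathcal I=\{i:X\subset X_i\}$. There is a finite nonincreasing function $\phi\geq0$ which lies in $Y_i$ for all $i\in\mathcal I$ but not in $Y$. After multiplying it by a small number, we have $\|\phi\|_{Y_i}\le2^{-j}\|\chi_{(0,a)}\|_{X_i}$ for $i\in\mathcal I$, $i\le j$. Since $\phi$ is bounded on $(a,1)$, the function $\phi\chi_{(0,a)}$ is not in $Y$. By the Fatou property, there is a simple function $0\le\tilde f_j\le\phi\chi_{(0,a)}$ with
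\[
\|\tilde f_j\|_Y\ge j\big(\|\chi_{(0,a)}\|_X+j\big).
\]
If $i\le j$ and $i\notin\mathcal I$, then $X\not\subset X_i$. The same argument gives a simple function $\gamma_i\geq0$, vanishing outside $(0,a)$, with $\|\gamma_i\|_X\le1$ and $\|\gamma_i\|_{X_i}\ge2^j\|\tilde f_j\|_{Y_i}$. The function $\tilde g_j=\chi_{(0,a)}+\sum\gamma_i$ then satisfies \eqref{eq:choice}.

Let $\Omega$ be the domain \eqref{eq:Omega} corresponding to these functions, with $\ell_j=2^{-j}$. For each $i$,
\[
\Big\|\bigoplus_jc_j\tilde f_j\Big\|_{Y_i}\le\sum_jc_j\|\tilde f_j\|_{Y_i}\le\Big(\sum_j\frac{\|\tilde f_j\|_{Y_i}}{\|\tilde g_j\|_{X_i}}\Big)\Big\|\bigoplus_jc_j\tilde g_j\Big\|_{X_i},
\]
and the series in parentheses converges by \eqref{eq:choice}. By Theorem~\ref{thm:real}, $V^mX_i(\Omega)\to Y_i(\Omega)$. On the other hand, for each of the given pairs $(X,Y)$, the second inequality in \eqref{eq:choice} holds for infinitely many $j$. Thus \eqref{eq:sequence} fails, and so does the embedding.
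\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponents}]
Let $p\in[1,\frac nm)$, and let $Y$ be $L^{p^*}$ or $L^{p^*,\infty}$. The pair $(L^p,Y)$ is admissible. Distribution functions add under disjoint sums, so $\|\bigoplus\phi_j\|_Y^{p^*}\le\sum\|\phi_j\|_Y^{p^*}$ for the usual (quasi)norm of $Y$. Moreover, $p\le p^*$, and the quotient $\|\tilde f_j\|_Y/\|\tilde g_j\|_p$ does not depend on $\ell_j$. Choose the numbers $\ell_j$ as in Lemma~\ref{lem:iso}. Then Theorem~\ref{thm:real} gives
\begin{equation}\label{eq:criterion}
W^{m,p}(\Omega)\to Y(\Omega)\iff\sup_j\frac{\|f_j\|_Y}{\|g_j\|_p}<\infty.
\end{equation}

Write $S=\bigcup_{k\geq1}S_k$ with increasing compact sets $S_k$. For each $k$ and each rational $a\in[1,\frac nm)\setminus S_k$, let $d>0$ be the distance from $\frac1a$ to $\{\frac1p:p\in S_k\}$, with $d=1$ if $S_k=\emptyset$. Put $M=k+2d^{-1}\log_2k$, $v=2^{-M}$, and
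\[
f=v^{\frac mn}\sum_{i=1}^k2^{i/a^*}\chi_{(2^{-i}v,\,2^{1-i}v)},\qquad g=2^{-M/a}\chi_{(0,1)}+2^{M/a}\chi_{(0,v^2)}.
\]
With $\theta=\frac1p-\frac1a$, direct computation gives
\[
\|g\|_p\approx v^{\frac1p}2^{M|\theta|},\qquad\|f\|_{p^*,\infty}\approx v^{\frac1p}\max_{1\le i\le k}2^{-i\theta},\qquad\|f\|_{p^*}=v^{\frac1p}\Big(\sum_{i=1}^k2^{-i\theta p^*}\Big)^{\frac1{p^*}}.
\]
Denote by $\mathsf w$ and $\mathsf s$ the quotients of the last two norms by the first. Then
\begin{equation}\label{eq:upper}
\mathsf w\lesssim k^{-2|\theta|/d},\qquad\mathsf s\lesssim k^{1-2|\theta|/d}.
\end{equation}
If $p\in S_k$, then $|\theta|\ge d$. If $p\notin S_k$, we can let $a\to p$ with $k$ fixed. Then $M$ stays bounded and $\theta\to0$, so that eventually
\begin{equation}\label{eq:lower}
\mathsf w\approx1,\qquad\mathsf s\approx k^{1/p^*}.
\end{equation}

Let the first family consist of all these pairs $(f,g)$. By \eqref{eq:upper}, its weak quotients are bounded for every $p$. If $p\in S_{k_1}$, its strong quotients are at most $C$ for $k\ge k_1$ and at most $Ck_1$ for $k<k_1$. If $p\notin S$, they are unbounded by \eqref{eq:lower}.

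Let the second family consist of the pairs $(kf,g)$, where $(f,g)$ is constructed in the same way from $S'$. By \eqref{eq:upper} and \eqref{eq:lower}, both of its quotients are bounded if $p\in S'$, and both are unbounded otherwise.

Enumerate the union of the two families as $(f_j,g_j)$. (If it is empty, then $S=S'=[1,\frac nm)$ and a cube will do.) Since $S\subset S'$, the theorem follows from \eqref{eq:criterion}.
\end{proof}

\begin{rem}\label{rem:Fsigma}
For any bounded domain, the set of $p\in[1,\frac nm)$ with $W^{m,p}(\Omega)\to L^{p^*}(\Omega)$ differs from an $F_\sigma$ set by at most countably many points. Indeed, let $A_k$ be the set of $p$ for which the embedding has norm at most $k$. If $p_i\in A_k$ and $p_i\nearrow p<\frac nm$, then $W^{m,p}(\Omega)\subset W^{m,p_i}(\Omega)$, and passing to the limit gives $p\in A_k$. Hence each point of $\overline{A_k}\setminus A_k$ below $\frac nm$ is the right endpoint of an interval complementary to $\overline{A_k}$, and there are only countably many such points. The same argument applies to $L^{p^*,\infty}$.
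\end{rem}

\begin{rem}
Theorem~\ref{thm:main} concerns the spaces $V^mX$. For Sobolev norms that include all lower-order derivatives, we claim only Theorem~\ref{thm:exponents}. We have not treated the range $m\ge n$. In particular, the plane is not covered, and the frames of Section~\ref{sec:hinge} do not exist there in general.
\end{rem}

\end{document}
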